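\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\andSep}{\,\,\,\text{ and }\,\,\,}
\newcommand{\ca}{$C^*$-algebra}
\newcommand{\FF}{\mathbb{F}}

\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}

\theoremstyle{definition}
\newtheorem{rmk}[lma]{Remark}

\numberwithin{equation}{section}

\title{Pureness and the Global Glimm Property for tensor products of C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L05; Secondary 19K14, 46L06, 46L80.}
\keywords{$C^*$-algebras, pureness, Global Glimm Property, tensor products, Cuntz semigroups}

\begin{document}

\begin{abstract}
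We show that the Global Glimm Property passes from a \ca{} $A$ to the minimal tensor product $A\otimes B$ whenever one of the two factors is exact.

We deduce that the tensor product of a pure \ca{} with a \ca{} of locally finite nuclear dimension is pure.
In particular, $C_0(X,A)$ is pure for every pure \ca{} $A$ and every locally compact Hausdorff space~$X$.
This settles a problem left open by Seth and Vilalta.
\end{abstract}

\maketitle

\section{Introduction}

If $A$ is a pure \ca{} and $X$ is a compact space, is $C(X,A)$ pure?
This is the basic case of the problem of deciding which tensor products inherit pureness, and it has been open even for $X=[0,1]$.
The analogous question for pure infiniteness goes back to Kirchberg and R{\o}rdam \cite[Section~5]{KR00}.
The question for pureness was taken up by Seth and Vilalta \cite{SV26}, and it enters the study of crossed products; see \cite{ABM26}.

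Here, a \ca{} $A$ is \emph{pure} if its Cuntz semigroup is almost unperforated and almost divisible \cite{Win12,APTV24}.
Pureness implies the \emph{Global Glimm Property} \cite{KR02,TV23}, which requires that for all $a\in A_+$ and $\varepsilon>0$ the algebra $\overline{aAa}$ contain a square-zero element whose ideal contains $(a-\varepsilon)_+$.

For pure $A$ and compact metric $X$, Seth and Vilalta showed that $C(X,A)$ is pure if and only if it has the Global Glimm Property.
They verified this condition when $A$ is simple, and when all quotients of $A$ are stably finite.
For such~$A$ they also treated tensor products with approximately subhomogeneous algebras.
Two further cases are addressed by recent preprints.
Purely infinite algebras are strongly purely infinite \cite{Ope26b}, and the latter property survives tensoring with exact algebras \cite{KS15}.
For separable, nuclear algebras one can appeal to $\mathcal{Z}$-stability \cite{Ope26a}.

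We answer the question without any restriction on $A$, and for a much larger class of second factors.
Throughout, $\otimes$ denotes the minimal tensor product.

\begin{thmIntro}[\ref{prp:Pure}]
\label{thmIntroPure}
Let $A$ be a pure \ca{}, and let $B$ be a \ca{} with locally finite nuclear dimension.
Then $A\otimes B$ is pure.
\end{thmIntro}

A \ca{} has \emph{locally finite nuclear dimension} if its finite subsets can be approximated arbitrarily well by sub-\ca{s} of finite nuclear dimension.
This includes all commutative and all approximately subhomogeneous algebras, so Theorem~\ref{thmIntroPure} contains the permanence results of \cite{SV26} just mentioned.
Its main ingredient is the following result, which involves no comparison hypothesis.

\begin{thmIntro}[\ref{prp:GGP}]
\label{thmIntroGGP}
Let $A$ and $B$ be \ca{s}, at least one of which is exact.
If $A$ has the Global Glimm Property, then so does $A\otimes B$.
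\end{thmIntro}

The proof builds on the idea with which Ng, Thiel and Vilalta solved the Global Glimm Problem in topological dimension zero \cite[Lemma~2.2]{NTV25}.
They combine two partial solutions by arranging that one of them generates a compact ideal, passing to its complement, and lifting the other one from the quotient.
In our setting there may be no nonzero compact ideals.
The new point is that compactness appears by itself in the quotient where it is needed.
To make two hereditary subalgebras almost orthogonal, we shrink the second until it is Cuntz below one half of a piece of the first, and we form its approximate annihilator in the first.
Modulo the ideal generated by this annihilator, the piece is Cuntz below one half of itself, which produces a projection.
We take a complement under this projection and lift the result (Proposition~\ref{prp:Separation}).

This separation result is a counterpart of the matrix diagonalization property of strongly purely infinite algebras, and the strategy of removing cross terms within one tensor factor is taken from Kirchberg and Sierakowski \cite{KS15}.
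In the absence of infiniteness it only yields orthogonal pieces, and we use a character sum to link these by a square-zero element (Lemma~\ref{prp:Rectangle}).

\medskip

Besides the pureness of $C_0(X,A)$ (Corollary~\ref{prp:CX}), we obtain permanence results for the reduced \ca{s} of direct products of groups (Corollary~\ref{prp:Groups}).

\section{The proofs}

Ideals are closed and two-sided, and hereditary subalgebras are closed and self-adjoint.
We write $\Her(a):=\overline{aAa}$ for $a\in A_+$, and $\precsim$ for Cuntz subequivalence.
For $P\in\Prim(A)$, let $\|a\|_P$ be the norm of $a+P$ in $A/P$.
The function $P\mapsto\|a\|_P$ is lower semicontinuous, and $\{P:\|a\|_P\geq\varepsilon\}$ is compact for every $\varepsilon>0$.
(Compact sets need not be Hausdorff.
Removing an open set from a compact set leaves a compact set.)

The \emph{support} of a subset $X\subseteq A$ is the open set
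\[
\supp(X):=\{P\in\Prim(A): X\nsubseteq P\},
\]
and we say that $X$ \emph{covers} a set $K$ if $K\subseteq\supp(X)$.
We use the same terms for single elements.
An element lies in the ideal generated by $X$ if and only if its support is contained in $\supp(X)$.

If a hereditary subalgebra $E$ covers a compact set $K$, then there are $a\in E_+$ and $\delta>0$ with $\|a\|_P>\delta$ for all $P\in K$.
Functional calculus then gives positive contractions $e,b\in E$ such that
\begin{equation}
\label{eq:Unit}
eb=b \andSep K\subseteq\supp(b).
\end{equation}
Note that $e$ acts as a unit on $\Her(b)$, and that $\|e\|_P=1$ for $P\in\supp(b)$.

It follows that $A$ has the Global Glimm Property if and only if, whenever a hereditary subalgebra $E$ covers a compact set $K$, some square-zero element of $E$ covers~$K$.
We will always use the property in this form.
It passes to quotients.

For hereditary subalgebras $F,F_1,F_2$ and $t,z\in A$, set
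\[
\|Ft\|:=\sup_{x}\|xt\| \andSep \|F_1zF_2\|:=\sup_{x_1,x_2}\|x_1zx_2\|,
\]
where $x,x_1,x_2$ range over the contractions in $F,F_1,F_2$, respectively.
Given $b\in A_+$, there is $k\in C^*(b)$ with $\|k\|\leq2$ such that $kb$ acts as a unit on $(b-\tfrac12)_+$.
Therefore
\begin{equation}
\label{eq:Top}
\big\|\Her\big((b-\tfrac12)_+\big)\,t\big\|\leq2\|bt\| \quad\text{for all } t\in A.
\end{equation}

The first three lemmas hold in every \ca{} $A$.
We begin with complements.

\begin{lma}
\label{prp:Complement}
Let $E\subseteq A$ be a hereditary subalgebra, and let $r\in E$ be a square-zero element that covers a compact set $K$.
Then there is $c\in\Her(r^*r)_+$ covering $K$ such that
\[
E\cap c^\perp:=\{x\in E: xc=cx=0\}
\]
has the same support as $E$.
\end{lma}
\begin{proof}
Choose $\delta>0$ such that $c:=(r^*r-\delta)_+$ covers $K$, and set $g(s):=\min\{s/\delta,1\}$.
The hereditary subalgebra $E\cap c^\perp$ contains $rr^*$, and it contains $(1-g(r^*r))x(1-g(r^*r))$ for every $x\in E$.
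Let $P\in\supp(E)$.
If $r\notin P$, then $rr^*\notin P$.
If $r\in P$, then $(1-g(r^*r))x(1-g(r^*r))$ agrees with $x$ modulo $P$.
In both cases $P\in\supp(E\cap c^\perp)$.
\end{proof}

\begin{lma}
\label{prp:Sum}
Let $G,G'\subseteq E$ be hereditary subalgebras of $A$, and let $K$ be a compact subset of $\supp(G)\cup\supp(G')$.
Then there is a hereditary subalgebra $F\subseteq E$ covering $K$ such that
\[
\|Ft\|\leq2\|Gt\|+2\|G't\| \quad\text{for all } t\in A.
\]
\end{lma}
\begin{proof}
Choose $e,b\in G$ as in \eqref{eq:Unit} for the compact set $K\setminus\supp(G')$.
The compact set $K\setminus\supp(b)$ is covered by $G'$, so there is a positive contraction $e'\in G'$ with $\|e'\|_P=1$ on this set.
Then $\|e+e'\|_P\geq1$ for all $P\in K$.
By \eqref{eq:Top}, we may take $F:=\Her((e+e'-\tfrac12)_+)$.
\end{proof}

The next lemma constructs an approximate annihilator, and describes what happens in the quotient where it vanishes.

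\begin{lma}
\label{prp:Annihilator}
Let $E\subseteq A$ be a hereditary subalgebra, let $e\in E$ be a positive contraction, let $t\in A$, and let $\varepsilon>0$.
Then there is a hereditary subalgebra $G\subseteq E$ with $\|Gt\|\leq4\varepsilon$ and the following properties:
\begin{enumerate}
\item
If $\|e\|_P=1$ and $\|et\|_P\leq\varepsilon$, then $P\in\supp(G)$.
\item
If $\pi$ is the quotient map by the ideal generated by $G$, and if $u\in A_+$ satisfies $eu=u$, then $\pi(u)\precsim\pi(t^*t)$.
\end{enumerate}
\end{lma}
\begin{proof}
Let $f\colon[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,\varepsilon^2]$, and equal to $0$ on $[4\varepsilon^2,\infty)$.
Set
\[
w:=et,\qquad b:=ef(ww^*)e, \andSep G:=\Her\big((b-\tfrac12)_+\big).
\]
Then $\|bt\|\leq\|f(ww^*)w\|\leq2\varepsilon$, and hence $\|Gt\|\leq4\varepsilon$ by \eqref{eq:Top}.
In the situation of~(1), the element $b$ agrees with $e^2$ modulo $P$, so $\|b\|_P=1$.

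For~(2), note that $f(s)\geq1-s/\varepsilon^2$ for all $s\geq0$.
Thus
\[
ubu=uf(ww^*)u\geq u^2-\varepsilon^{-2}utt^*u.
\]
Since $\|\pi(b)\|\leq\tfrac12$, we obtain $\pi(u)^2\leq2\varepsilon^{-2}\pi(utt^*u)$, and the claim follows.
\end{proof}

We now bring in the Global Glimm Property.
The following lemma is a concrete version of the ideal-filteredness studied in \cite{TV23}.

\begin{lma}
\label{prp:Link}
Let $A$ have the Global Glimm Property, and let $E_1,E_2$ be hereditary subalgebras that both cover a compact set $K$.
Then there is $v\in A$ covering $K$ with $vv^*\in E_1$ and $v^*v\in E_2$.
\end{lma}
\begin{proof}
Let $V$ be the closed linear span of $E_1AE_2$.
Primitive ideals are prime, so $V$ covers~$K$.
Hence $K\subseteq\supp(v_1)\cup\ldots\cup\supp(v_n)$ for some $v_1,\ldots,v_n\in V$.
It suffices to show that $n$ can be decreased if $n\geq2$.

Set $h:=v_1^*v_1+v_2^*v_2\in E_2$.
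Choose a square-zero element $r\in\Her(h)$ that covers the compact set $K\setminus\bigcup_{j\geq3}\supp(v_j)$, and set
\[
v:=v_1r^*r+v_2r^*\in V.
\]
Then $vr^*=v_1r^*rr^*$ and $vr=v_2r^*r$.
If $v$ belongs to an ideal $P$, it follows that $v_1r^*,v_2r^*\in P$, whence $hr^*\in P$ and then $r\in P$.
Thus $\supp(r)\subseteq\supp(v)$, and we can replace $v_1,v_2$ by~$v$.
\end{proof}

We first separate two hereditary subalgebras when one of them is a corner.

\begin{lma}
\label{prp:Corner}
Let $A$ have the Global Glimm Property.
Let $q\in A$ be a projection and let $E\subseteq A$ be a hereditary subalgebra, both covering a compact set $K$.
Then, for all $z\in A$ and $\varepsilon>0$, there are hereditary subalgebras $F_1\subseteq qAq$ and $F_2\subseteq E$, both covering $K$, such that $\|F_1zF_2\|\leq8\varepsilon$.
\end{lma}
\begin{proof}
Choose a positive contraction $e\in E$ with $\|e\|_P=1$ for $P\in K$, and set
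\[
w:=qze,\qquad C:=\{P:\|w\|_P\geq\varepsilon\}, \andSep H:=\Her\big((ww^*-\tfrac{\varepsilon^2}{2})_+\big).
\]
Then $H\subseteq qAq$, and $H$ covers the compact set $C$.
Pick a square-zero element in $H$ that covers $C$, and apply Lemma~\ref{prp:Complement} to it in $qAq$.
We obtain $c\in H_+$ covering $C$ such that $F_1:=qAq\cap c^\perp$ covers $K$.

Choose $k\in C^*(ww^*)$ such that $ww^*k$ acts as a unit on $H$, and set $y:=ew^*kc$.
Then
\[
qzy=ww^*kc=c.
\]
Hence $G:=\Her(yy^*)\subseteq E$ covers $C$, and $F_1zG=\{0\}$.

Lemma~\ref{prp:Annihilator}, applied to $e$ and $t=z^*q$, gives a hereditary subalgebra $G'\subseteq E$ that covers $K\setminus C$ and satisfies $\|G'z^*q\|\leq4\varepsilon$.
Let $F_2$ be obtained from $G$ and $G'$ by Lemma~\ref{prp:Sum}.
Then $F_2$ covers $K$, and $\|F_2z^*x\|\leq8\varepsilon$ for every contraction $x\in F_1$.
\end{proof}

The general case reduces to the previous one in a suitable quotient.
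The projection is constructed from a scaling element, as in the work of Blackadar and Cuntz \cite{BC82}.

\begin{prp}
\label{prp:Separation}
Let $A$ have the Global Glimm Property, and let $E_1,E_2$ be hereditary subalgebras that both cover a compact set $K$.
Then, for all $z\in A$ and $\varepsilon>0$, there are hereditary subalgebras $F_1\subseteq E_1$ and $F_2\subseteq E_2$, both covering $K$, such that $\|F_1zF_2\|\leq16\varepsilon$.
\end{prp}
\begin{proof}
Choose a square-zero element $r\in E_1$ covering $K$, and $\delta>0$ such that the orthogonal elements
\[
d:=(r^*r-\delta)_+ \andSep d':=(rr^*-\delta)_+
\]
both cover $K$.
Functional calculus for $r^*r+rr^*$ gives positive contractions $u,e_1\in E_1$ such that
\[
ud=d,\qquad ud'=d', \andSep e_1u=u.
\]
By Lemma~\ref{prp:Link}, there is $v$ covering $K$ with $vv^*\in\Her(d)$ and $v^*v\in E_2$.
Applying \eqref{eq:Unit} in $\Her(v^*v)$, we find a hereditary subalgebra $E\subseteq E_2$ covering $K$ and a positive contraction $e_2$ that acts as a unit on $E$ and satisfies $e_2\precsim d$.

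Apply Lemma~\ref{prp:Annihilator} to $e_1$ and $t=ze_2$.
This gives a hereditary subalgebra $G\subseteq E_1$ with
\begin{equation}
\label{eq:G}
\|GzE\|\leq4\varepsilon.
\end{equation}
Let $J$ be the ideal generated by $G$, and let $\pi\colon A\to A/J$ be the quotient map.
We view $Z:=K\setminus\supp(G)$ as a compact subset of $\Prim(A/J)$.

\medskip

We claim that $\pi(E_1)$ contains a projection that covers $Z$.
By Lemma~\ref{prp:Annihilator}(2),
\[
\pi(u)\precsim\pi(e_2z^*ze_2)\precsim\pi(e_2)\precsim\pi(d).
\]
Hence, by \cite[Proposition~2.4]{Ror92}, there is $x\in A/J$ such that
\[
x^*x=(2\pi(u)-1)_+ \andSep xx^*\in\Her(\pi(d)).
\]
Then $x$ is a contraction in $\pi(E_1)$, and $x^*x$ acts as a unit on $\pi(d)$ and on $\pi(d')$.
In particular $(1-x^*x)x=0$.
It follows that
\[
s:=x+(1-x^*x)^{1/2}
\]
is an isometry in the unitization of $A/J$, and that $q:=1-ss^*$ is a projection in $\pi(E_1)$.
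Since $dd'=0$, we have $x^*\pi(d')=0$, and thus $s^*\pi(d')=0$.
Therefore $q\pi(d')=\pi(d')$, and $q$ covers $Z$, as claimed.

\medskip

Applying Lemma~\ref{prp:Corner} in $A/J$, with $\varepsilon/8$ in place of $\varepsilon$, we obtain hereditary subalgebras $H_1\subseteq\pi(E_1)$ and $H_2\subseteq\pi(E)$, both covering $Z$, with $\|H_1\pi(z)H_2\|\leq\varepsilon$.
It remains to lift them.

The hereditary subalgebra $H:=E\cap\pi^{-1}(H_2)$ covers $Z$ because $\pi(H)=H_2$.
It also contains $E\cap J$, whose support is $\supp(E)\cap\supp(G)$.
Thus $H$ covers $K$.
Choose $e,b\in H$ as in \eqref{eq:Unit}, and set $F_2:=\Her(b)\subseteq E$.

Let $h\in E_1$ be a positive contraction such that $\pi(h)\in H_1$ and $\|h\|_P=1$ for $P\in Z$.
Then $\|hze\|_P\leq\varepsilon$ for $P\in Z$.
Lemma~\ref{prp:Annihilator}, applied to $h$ and $t=ze$, gives a hereditary subalgebra $G'\subseteq E_1$ that covers $Z$ and satisfies $\|G'zF_2\|\leq4\varepsilon$.
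Now $K\subseteq\supp(G)\cup\supp(G')$.
Using \eqref{eq:G} and Lemma~\ref{prp:Sum}, we obtain $F_1\subseteq E_1$ covering $K$ with $\|F_1zF_2\|\leq16\varepsilon$.
\end{proof}

\begin{cor}
\label{prp:Copies}
Let $A$ have the Global Glimm Property, and let $E$ be a hereditary subalgebra that covers a compact set $K$.
Let $S\subseteq A$ be finite, let $N\geq1$, and let $\varepsilon>0$.
Then there are positive contractions $c,c_0\in A$ with $cc_0=c_0$ and $K\subseteq\supp(c_0)$, and elements $y_1,\ldots,y_N\in A$, such that
\[
y_\nu^*y_\nu=c,\qquad y_\nu y_\nu^*\in E, \andSep \|y_\mu^*sy_\nu\|\leq\varepsilon
\]
for all $s\in S$ and all $\mu\neq\nu$.
\end{cor}
\begin{proof}
Start with $N$ copies of $E$, and apply Proposition~\ref{prp:Separation} successively for each $s\in S$ and each pair $\mu\neq\nu$.
Passing to smaller subalgebras preserves the estimates already obtained.
We get hereditary subalgebras $F_1,\ldots,F_N\subseteq E$, all covering $K$, such that $\|F_\mu sF_\nu\|\leq\varepsilon$ for $s\in S$ and $\mu\neq\nu$.

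Set $H_0:=E$.
Using Lemma~\ref{prp:Link}, choose inductively $v_\nu$ covering $K$ with $v_\nu v_\nu^*\in F_\nu$ and $v_\nu^*v_\nu\in H_{\nu-1}$, and set $H_\nu:=\Her(v_\nu^*v_\nu)$.
Choose $c,c_0\in H_N$ by \eqref{eq:Unit}.
Let $v_\nu=u_\nu|v_\nu|$ be the polar decomposition in $A^{**}$.
Since $c\in H_\nu$, the element $y_\nu:=u_\nu c^{1/2}$ belongs to $A$ and satisfies $y_\nu^*y_\nu=c$ and $y_\nu y_\nu^*\in F_\nu$.
The estimate follows by inserting approximate units of $F_\mu$ and $F_\nu$.
\end{proof}

We turn to tensor products, and need two elementary facts.

First, for all $M,\delta>0$ there is $\theta_0>0$ such that every element $x$ of a \ca{} with $\|x\|\leq M$ and $\|x^2\|\leq\theta_0$ is at distance less than $\delta$ from a square-zero element of $C^*(x)$.
Indeed, a sequence $(x_j)_j$ of counterexamples with $\|x_j^2\|\to0$ would define a square-zero element of $\prod_jC^*(x_j)/\bigoplus_jC^*(x_j)$ without a square-zero lift.
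Such lifts always exist by \cite{AP77}.

Second, let $p$ be a prime, let $W:=\FF_p^l$ with its standard bilinear form, and set $n:=|W|$.
Given $\rho\in\FF_p$ and vectors $\zeta_\alpha,\zeta'_\beta$ of norm at most one in a Hilbert space, indexed by $\alpha,\beta\in W$, we have
\begin{equation}
\label{eq:Lindsey}
\Big|\sum_{\beta\cdot\alpha=\rho}\langle\zeta_\alpha,\zeta'_\beta\rangle
-\frac1p\sum_{\alpha,\beta}\langle\zeta_\alpha,\zeta'_\beta\rangle\Big|\leq n^{3/2}.
\end{equation}
This is a form of Lindsey's lemma.
To prove it, let $\omega$ be a primitive $p$-th root of unity, and write the indicator function of $\beta\cdot\alpha=\rho$ as $\frac1p\sum_{s\in\FF_p}\omega^{-s\rho}\omega^{s\beta\cdot\alpha}$.
The term $s=0$ gives the second sum.
For $s\neq0$, the matrix $(\omega^{s\beta\cdot\alpha})_{\beta,\alpha}$ is $\sqrt n$ times a unitary, so the corresponding term contributes at most $n^{3/2}/p$.

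\begin{lma}
\label{prp:Rectangle}
Let $A$ have the Global Glimm Property, let $B$ be any \ca{}, and let $E\subseteq A\otimes B$ be a hereditary subalgebra.
Let $a\in A_+$ and $b\in B_+$ be such that $a\otimes b$ lies in the ideal generated by $E$, and let $\eta>0$.
Then $E$ contains a square-zero element whose ideal contains $(a-\eta)_+\otimes(b-\eta)_+$.
\end{lma}
\begin{proof}
Set $g(s):=\min\{2s/\eta,1\}$.
The positive contraction $e:=g(a)\otimes g(b)$ lies in the ideal generated by $E$.
Hence there are $m\geq1$ and $v_1,\ldots,v_m\in A\otimes B$ such that
\[
v_iv_i^*\in E \andSep \sum_{i=1}^mv_i^*v_i=(2e-1)_+.
\]
Let $b_0\in C^*(b)$ be a positive contraction with $g(b)b_0=b_0$ that acts as a unit on $(b-\eta)_+$.

We fix the constants.
Choose a prime $p\geq m^2$, and pairwise distinct elements $\rho(k,i)\in\FF_p$ for $1\leq k,i\leq m$.
Choose $W=\FF_p^l$ of cardinality $n\geq4p^2m^4$.
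Let $\theta_0$ be as in the first fact above, for $M=n^2$ and $\delta=1/(4p)$.
Choose $\theta>0$ with
\[
n^4\theta\leq\theta_0 \andSep n^2\theta\leq\frac1{4p}.
\]
Approximate each $v_i^*v_k$ to within $\theta/2$ by a sum of at most $L$ elementary tensors $s\otimes t$ with $\|t\|\leq1$.
Let $S\subseteq A$ be the finite set of first factors that occur.

Apply Corollary~\ref{prp:Copies} to $\Her((a-\tfrac\eta2)_+)$ and the compact set $\{P:\|a\|_P\geq\eta\}$, with this set $S$, with $N=2n$, and with tolerance $\theta/(2L)$.
We obtain $c,c_0$ and $2n$ elements, which we label as $y_\alpha$ and $y'_\beta$ for $\alpha,\beta\in W$.
Define contractions
\[
w_{\alpha,i}:=v_i(y_\alpha\otimes b_0^{1/2}) \andSep
w'_{\beta,k}:=v_k(y'_\beta\otimes b_0^{1/2}).
\]
Since $e$ acts as a unit on the left of $y_\alpha\otimes b_0^{1/2}$ and $y'_\beta\otimes b_0^{1/2}$, we have
\begin{equation}
\label{eq:Partition}
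\sum_{i}w_{\alpha,i}^*w_{\alpha,i}=c\otimes b_0=\sum_{k}(w'_{\beta,k})^*w'_{\beta,k}.
\end{equation}
By the choice of $S$, for all $i,k$, all $\alpha,\beta$, and all $\tilde\alpha\neq\alpha$ and $\tilde\beta\neq\beta$, we have
\begin{equation}
\label{eq:Cross}
\|w_{\alpha,i}^*w'_{\beta,k}\|\leq\theta,\qquad
\|w_{\tilde\alpha,k}^*w_{\alpha,i}\|\leq\theta, \andSep
\|(w'_{\beta,k})^*w'_{\tilde\beta,i}\|\leq\theta.
\end{equation}

Let $\Omega$ be the set of tuples $(\beta,k,\alpha,i)$ with $\beta\cdot\alpha=\rho(k,i)$.
Such a tuple is determined by $(\beta,\alpha)$, so $|\Omega|\leq n^2$.
Set
\[
x:=\sum_{(\beta,k,\alpha,i)\in\Omega}w'_{\beta,k}w_{\alpha,i}^*\in E.
\]
Then $\|x\|\leq n^2$, and $\|x^2\|\leq n^4\theta\leq\theta_0$ by \eqref{eq:Cross}.
Hence there is $r\in E$ with $r^2=0$ and $\|r-x\|<1/(4p)$.

\medskip

Let $\pi$ be an irreducible representation of $A\otimes B$ that does not vanish on $(a-\eta)_+\otimes(b-\eta)_+$.
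It remains to show that $\|\pi(x)\|\geq1/(4p)$, for then $\pi(r)\neq0$.

Since $(a-\eta)_+$ lies in the ideal generated by $c_0$, we have $\pi(c_0\otimes(b-\eta)_+)\neq0$.
Let $\xi$ be a unit vector in the range of this operator, so that $\pi(c\otimes b_0)\xi=\xi$.
Set
\[
\zeta_{\alpha,i}:=\pi(w_{\alpha,i}^*w_{\alpha,i})\xi \andSep
\zeta'_{\beta,k}:=\pi\big((w'_{\beta,k})^*w'_{\beta,k}\big)\xi.
\]
By \eqref{eq:Partition}, we have $\sum_i\zeta_{\alpha,i}=\xi=\sum_k\zeta'_{\beta,k}$ for all $\alpha,\beta$.
Applying \eqref{eq:Lindsey} for each pair $(k,i)$ and summing, we get
\[
\Big|\sum_{\Omega}\langle\zeta_{\alpha,i},\zeta'_{\beta,k}\rangle-\frac{n^2}{p}\Big|
\leq m^2n^{3/2}\leq\frac{n^2}{2p}.
\]
Thus $|\langle\zeta_{\alpha,i},\zeta'_{\beta,k}\rangle|\geq1/(2p)$ for some $(\beta,k,\alpha,i)\in\Omega$.
For this tuple, \eqref{eq:Cross} gives
\[
\big\|(w'_{\beta,k})^*xw_{\alpha,i}-(w'_{\beta,k})^*w'_{\beta,k}w_{\alpha,i}^*w_{\alpha,i}\big\|\leq n^2\theta\leq\frac1{4p}.
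\]
Evaluating at the vector state of $\xi$, we conclude that $\|\pi(x)\|\geq\frac1{2p}-\frac1{4p}=\frac1{4p}$.
\end{proof}

If $A$ or $B$ is exact, then every ideal of $A\otimes B$ is generated by the tensors $a\otimes b$ with $a\in A_+$ and $b\in B_+$ that it contains; see \cite[Propositions~2.16 and~2.17]{BK04}.
This is the only consequence of exactness that we use.

\begin{thm}
\label{prp:GGP}
Let $A$ and $B$ be \ca{s}, at least one of which is exact.
If $A$ has the Global Glimm Property, then so does $A\otimes B$.
\end{thm}
\begin{proof}
Let $E\subseteq A\otimes B$ be a hereditary subalgebra that covers a compact set~$K$.
By the result just recalled and compactness, there are $\eta>0$ and tensors $a_j\otimes b_j$ of positive elements in the ideal generated by $E$, for $j=1,\ldots,n$, such that the elements
\[
t_j:=(a_j-3\eta)_+\otimes(b_j-3\eta)_+
\]
jointly cover $K$.
We construct hereditary subalgebras $E=E_0\supseteq E_1\supseteq\ldots\supseteq E_n$, all with the same support, and square-zero elements $r_j\in E_{j-1}$ such that
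\[
\supp(t_j)\subseteq\supp(r_j) \andSep r_jE_j=E_jr_j=\{0\}.
\]

Suppose that $E_{j-1}$ has been constructed.
It generates the same ideal as $E$.
By Lemma~\ref{prp:Rectangle}, it contains a square-zero element $r$ whose ideal contains $(a_j-\eta)_+\otimes(b_j-\eta)_+$.
This ideal then contains a positive contraction $e$ that acts as a unit on
\[
t':=(a_j-2\eta)_+\otimes(b_j-2\eta)_+.
\]
The compact set $C:=\{Q:\|e\|_Q\geq1\}$ satisfies $\supp(t')\subseteq C\subseteq\supp(r)$.
Lemma~\ref{prp:Complement} gives a positive element $c\in E_{j-1}$ covering $C$ such that $E_j:=E_{j-1}\cap c^\perp$ has the same support as $E_{j-1}$.
Since $t'$ lies in the ideal generated by $c$, a second application of Lemma~\ref{prp:Rectangle} gives a square-zero element $r_j\in\Her(c)$ whose ideal contains~$t_j$.
This completes the construction.

For $i\neq j$ we have $r_ir_j=r_i^*r_j=0$.
Hence $r_1+\ldots+r_n$ is a square-zero element of $E$ whose support is $\bigcup_j\supp(r_j)$, which contains $K$.
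\end{proof}

We now apply Theorem~\ref{prp:GGP} to pureness.
We refer to \cite{APT18} for the Cuntz semigroup $\Cu(D)$ of a \ca{} $D$ and its way-below relation $\ll$.
The algebra $D$ has \emph{$m$-comparison} if $x\leq y_0+\ldots+y_m$ whenever $x,y_0,\ldots,y_m\in\Cu(D)$ are such that for each $j$ there is $k\geq1$ with $(k+1)x\leq ky_j$.
Almost unperforation is the case $m=0$.
\emph{Almost divisibility} means that for all $x'\ll x$ and $N\geq1$ there is $y$ with $Ny\leq x$ and $x'\leq(N+1)y$.
It implies the Global Glimm Property by \cite[Theorem~3.6]{TV23}.
Pureness passes to matrix algebras, and it passes to products and quotients by \cite[Section~2.3]{RT17}.

We use the following criterion \cite[Theorem~5.6]{SV26}, which rests on the dimension reduction theorem of \cite{APTV24}.

\begin{thm}[Seth--Vilalta]
\label{prp:SV}
Let $D$ be a \ca{} with the Global Glimm Property and with $m$-comparison for some $m$.
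Assume that there is $M\geq1$ such that for all $N\geq1$ and all $x'\ll x$ in $\Cu(D)$ there is $y\in\Cu(D)$ with $x'\ll Ny\ll Mx$.
Then $D$ is pure.
\end{thm}

For a directed set $\Lambda$, let $D_\Lambda$ be the quotient of $\prod_{\lambda\in\Lambda}D$ by the ideal of nets that converge to zero, and let $\iota\colon D\to D_\Lambda$ be the diagonal embedding.
We write $\bigoplus_\lambda$ for such ideals of null nets.
The next proof follows the arguments of Robert \cite{Rob11} and Robert and Tikuisis \cite[Section~3]{RT17}, with pure algebras in place of finite-dimensional ones.

\begin{lma}
\label{prp:Factor}
Let $D$ be a \ca{} with the Global Glimm Property.
Assume that there are pure \ca{s} $C_0,\ldots,C_m$ and completely positive, contractive, order zero maps $\Psi_j\colon D\to C_j$ and $\Phi_j\colon C_j\to D_\Lambda$ with $\sum_j\Phi_j\Psi_j=\iota$.
Then $D$ is pure.
\end{lma}
\begin{proof}
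Order zero maps induce maps between Cuntz semigroups that preserve addition, order and suprema of increasing sequences; see \cite{WZ09} and \cite[Section~3.2]{APT18}.
We denote the induced maps by the same letters.
For $x\in\Cu(D)$ and each $j$, we have
\begin{equation}
\label{eq:Sandwich}
\Phi_j\Psi_j(x)\leq\iota(x)\leq\sum_{i=0}^m\Phi_i\Psi_i(x).
\end{equation}
Further, $\iota$ induces an order-embedding, since an estimate $\|d^*\iota(b)d-\iota(a)\|<\varepsilon$ holds in all sufficiently large coordinates.

Suppose that $(k_j+1)x\leq k_jy_j$ for $j=0,\ldots,m$.
Then $\Psi_j(x)\leq\Psi_j(y_j)$ by almost unperforation of $\Cu(C_j)$.
By \eqref{eq:Sandwich}, we get $\iota(x)\leq\sum_j\iota(y_j)$, and so $x\leq\sum_jy_j$.
Thus $D$ has $m$-comparison.

Set $M:=2(m+1)$, let $N\geq1$, and let $x'\ll x$.
Choose $x_1,x_2,x_3$ with $x'\ll x_1\ll x_2\ll x_3\ll x$.
By \eqref{eq:Sandwich}, there are $u_j\ll\Psi_j(x_3)$ such that $\iota(x_2)\ll\sum_j\Phi_j(u_j)$.
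Choose $y_j\in\Cu(C_j)$ with $Ny_j\leq\Psi_j(x_3)$ and $u_j\leq(N+1)y_j$.
Then $\bar y:=2\sum_j\Phi_j(y_j)$ satisfies
\[
\iota(x_2)\ll N\bar y\leq M\iota(x_3).
\]
Represent $\bar y$ by a positive element $c\in D_\Lambda\otimes\mathcal{K}\subseteq(D\otimes\mathcal{K})_\Lambda$, with positive lift $(c_\lambda)_\lambda$.
Choose $\delta>0$ with $\iota(x_2)\leq N[(c-\delta)_+]$.
Each of the two inequalities $\iota(x_2)\leq N[(c-\delta)_+]$ and $N[c]\leq M\iota(x_3)$ is witnessed, to any given tolerance, by a norm estimate that holds in all sufficiently large coordinates.
Since $x_1\ll x_2$, it follows that
\[
x_1\leq N[(c_\lambda-\delta)_+]\leq Mx_3
\]
for large $\lambda$.
For such $\lambda$, the element $y:=[(c_\lambda-\delta)_+]$ satisfies $x'\ll Ny\ll Mx$.
Now Theorem~\ref{prp:SV} applies.
\end{proof}

\begin{thm}
\label{prp:Pure}
Let $A$ be a pure \ca{}, and let $B$ be a \ca{} with locally finite nuclear dimension.
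Then $A\otimes B$ is pure.
\end{thm}
\begin{proof}
Since $B$ is nuclear, $D:=A\otimes B$ has the Global Glimm Property by Theorem~\ref{prp:GGP}.

Assume first that $B$ has nuclear dimension $m<\infty$.
By \cite[Proposition~3.2]{WZ10}, there are nets of finite-dimensional \ca{s} $F^j_\lambda$ and completely positive contractions $\psi^j_\lambda\colon B\to F^j_\lambda$ and $\varphi^j_\lambda\colon F^j_\lambda\to B$, for $j=0,\ldots,m$, with the following properties.
Each $\varphi^j_\lambda$ has order zero, the induced maps $B\to\prod_\lambda F^j_\lambda/\bigoplus_\lambda F^j_\lambda$ have order zero, and $\sum_j\varphi^j_\lambda\psi^j_\lambda$ converges pointwise to the identity.
The algebras
\[
C_j:=\prod_\lambda(A\otimes F^j_\lambda)\Big/\bigoplus_\lambda(A\otimes F^j_\lambda)
\]
are pure.
The maps $\mathrm{id}_A\otimes\psi^j_\lambda$ and $\mathrm{id}_A\otimes\varphi^j_\lambda$ induce completely positive contractions $\Psi_j\colon D\to C_j$ and $\Phi_j\colon C_j\to D_\Lambda$ with $\sum_j\Phi_j\Psi_j=\iota$.

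By the structure theorem of \cite{WZ09}, a completely positive contraction $\psi$ has order zero if and only if $\psi(xy)\psi(z)=\psi(x)\psi(yz)$ for all $x,y,z$.
For $\Psi_j$ and for $\mathrm{id}_A\otimes\varphi^j_\lambda$, this identity holds on elementary tensors, and therefore everywhere.
Thus $\Psi_j$ and $\Phi_j$ have order zero, and $D$ is pure by Lemma~\ref{prp:Factor}.

\medskip

In general, choose a net of sub-\ca{s} $B_\lambda\subseteq B$ of finite nuclear dimension such that $\operatorname{dist}(b,B_\lambda)\to0$ for every $b\in B$.
The algebras $D_\lambda:=A\otimes B_\lambda\subseteq D$ are pure by the first part.
The image of $\iota$ is contained in the pure subalgebra $\prod_\lambda D_\lambda/\bigoplus_\lambda D_\lambda$ of $D_\Lambda$.
Hence Lemma~\ref{prp:Factor} applies with $m=0$.
\end{proof}

We conclude with two applications.
The first one answers the question from the introduction.

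\begin{cor}
\label{prp:CX}
Let $X$ be a nonempty, locally compact Hausdorff space, and let $A$ be a \ca{}.
Then $C_0(X,A)$ is pure if and only if $A$ is pure.
The same equivalence holds for the Global Glimm Property.
\end{cor}
\begin{proof}
Both properties pass from $C_0(X,A)$ to its quotient $A$.
For the converse, note that the spectrum of a finitely generated sub-\ca{} of $C_0(X)$ embeds in a Euclidean space.
Thus $C_0(X)$ has locally finite nuclear dimension, and Theorems~\ref{prp:GGP} and~\ref{prp:Pure} apply.
\end{proof}

\begin{cor}
\label{prp:Groups}
Let $G$ and $H$ be discrete groups.
\begin{enumerate}
\item
If $C^*_r(G)$ has the Global Glimm Property, and if $G$ or $H$ is exact, then $C^*_r(G\times H)$ has the Global Glimm Property.
\item
If $C^*_r(G)$ is pure, and if every finitely generated subgroup of $H$ is virtually nilpotent, then $C^*_r(G\times H)$ is pure.
\end{enumerate}
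\end{cor}
\begin{proof}
We have $C^*_r(G\times H)\cong C^*_r(G)\otimes C^*_r(H)$, so (1) follows from Theorem~\ref{prp:GGP}.
The \ca{} of a finitely generated, virtually nilpotent group has finite decomposition rank \cite{EGM19}.
Hence, in (2), the algebra $C^*_r(H)$ has locally finite nuclear dimension, and Theorem~\ref{prp:Pure} applies.
\end{proof}

\begin{rmk}
Theorem~\ref{prp:GGP} fails for the maximal tensor product, even if both factors are simple and exact.
The reduced \ca{} $A$ of the free group on two generators has the Global Glimm Property, being simple and nonelementary.
However, the quotient of $A\otimes_{\max}A$ generated by the left and right regular representations contains the compact operators \cite{AO75}, and therefore has a one-dimensional hereditary subalgebra.

We do not know whether Theorem~\ref{prp:Pure} holds for every nuclear, or every exact, \ca{} $B$.
If $A$ is pure and both factors are exact, then only comparison is in question.
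Indeed, $A\otimes B$ has the Global Glimm Property by Theorem~\ref{prp:GGP}, and Thiel has shown that an exact \ca{} with this property is pure if and only if it has strict comparison \cite{Thi26}.
\end{rmk}

\begin{thebibliography}{APTV24}

\bibitem[AO75]{AO75}
\textsc{C.~A. Akemann} and \textsc{P.~A. Ostrand},
On a tensor product \ca{} associated with the free group on two generators,
\emph{J. Math. Soc. Japan} \textbf{27} (1975), 589--599.

\bibitem[AP77]{AP77}
\textsc{C.~A. Akemann} and \textsc{G.~K. Pedersen},
Ideal perturbations of elements in \ca{s},
\emph{Math. Scand.} \textbf{41} (1977), 117--139.

\bibitem[APT18]{APT18}
\textsc{R.~Antoine}, \textsc{F.~Perera}, and \textsc{H.~Thiel},
Tensor products and regularity properties of Cuntz semigroups,
\emph{Mem. Amer. Math. Soc.} \textbf{251} (2018), viii+191.

\bibitem[APTV24]{APTV24}
\textsc{R.~Antoine}, \textsc{F.~Perera}, \textsc{H.~Thiel}, and \textsc{E.~Vilalta},
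Pure \ca{s}, preprint (arXiv:2406.11052), 2024.

\bibitem[ABM+26]{ABM26}
\textsc{D.~Archey}, \textsc{J.~Buck}, \textsc{J.~Mohammadkarimi}, \textsc{N.~C. Phillips}, and \textsc{A.~Seth},
Pureness of certain crossed product \ca{s}, preprint (arXiv:2604.10080), 2026.

\bibitem[BC82]{BC82}
\textsc{B.~Blackadar} and \textsc{J.~Cuntz},
The structure of stable algebraically simple \ca{s},
\emph{Amer. J. Math.} \textbf{104} (1982), 813--822.

\bibitem[BK04]{BK04}
\textsc{E.~Blanchard} and \textsc{E.~Kirchberg},
Non-simple purely infinite \ca{s}: the Hausdorff case,
\emph{J. Funct. Anal.} \textbf{207} (2004), 461--513.

\bibitem[EGM19]{EGM19}
\textsc{C.~Eckhardt}, \textsc{E.~Gillaspy}, and \textsc{P.~McKenney},
Finite decomposition rank for virtually nilpotent groups,
\emph{Trans. Amer. Math. Soc.} \textbf{371} (2019), 3971--3994.

\bibitem[KR00]{KR00}
\textsc{E.~Kirchberg} and \textsc{M.~R{\o}rdam},
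Non-simple purely infinite \ca{s},
\emph{Amer. J. Math.} \textbf{122} (2000), 637--666.

\bibitem[KR02]{KR02}
\textsc{E.~Kirchberg} and \textsc{M.~R{\o}rdam},
Infinite non-simple \ca{s}: absorbing the Cuntz algebra $\mathcal{O}_\infty$,
\emph{Adv. Math.} \textbf{167} (2002), 195--264.

\bibitem[KS15]{KS15}
\textsc{E.~Kirchberg} and \textsc{A.~Sierakowski},
Filling families and strong pure infiniteness, preprint (arXiv:1503.08519), 2015.

\bibitem[NTV25]{NTV25}
\textsc{P.~W. Ng}, \textsc{H.~Thiel}, and \textsc{E.~Vilalta},
The Global Glimm Property for \ca{s} of topological dimension zero, arXiv preprint, 2025.

\bibitem[Ope26a]{Ope26a}
\textsc{OpenAI},
Cuntz comparison and Jiang--Su absorption, preprint (github.com/openai/math), 2026.

\bibitem[Ope26b]{Ope26b}
\textsc{OpenAI},
Weak pure infiniteness and $\mathcal{O}_\infty$ absorption, preprint (github.com/openai/math), 2026.

\bibitem[Rob11]{Rob11}
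\textsc{L.~Robert},
Nuclear dimension and $n$-comparison,
\emph{M\"unster J. Math.} \textbf{4} (2011), 65--71.

\bibitem[RT17]{RT17}
\textsc{L.~Robert} and \textsc{A.~Tikuisis},
Nuclear dimension and $\mathcal{Z}$-stability of non-simple \ca{s},
\emph{Trans. Amer. Math. Soc.} \textbf{369} (2017), 4631--4670.

\bibitem[R{\o}r92]{Ror92}
\textsc{M.~R{\o}rdam},
On the structure of simple \ca{s} tensored with a UHF-algebra.~II,
\emph{J. Funct. Anal.} \textbf{107} (1992), 255--269.

\bibitem[SV26]{SV26}
\textsc{A.~Seth} and \textsc{E.~Vilalta},
Continuous functions over a pure \ca{}, preprint (arXiv:2602.14809), 2026.

\bibitem[Thi26]{Thi26}
\textsc{H.~Thiel},
Ranks of operators and pureness of \ca{s}, preprint (arXiv:2610.06761), 2026.

\bibitem[TV23]{TV23}
\textsc{H.~Thiel} and \textsc{E.~Vilalta},
The Global Glimm Property,
\emph{Trans. Amer. Math. Soc.} \textbf{376} (2023), 4713--4744.

\bibitem[Win12]{Win12}
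\textsc{W.~Winter},
Nuclear dimension and $\mathcal{Z}$-stability of pure \ca{s},
\emph{Invent. Math.} \textbf{187} (2012), 259--342.

\bibitem[WZ09]{WZ09}
\textsc{W.~Winter} and \textsc{J.~Zacharias},
Completely positive maps of order zero,
\emph{M\"unster J. Math.} \textbf{2} (2009), 311--324.

\bibitem[WZ10]{WZ10}
\textsc{W.~Winter} and \textsc{J.~Zacharias},
The nuclear dimension of \ca{s},
\emph{Adv. Math.} \textbf{224} (2010), 461--498.

\end{thebibliography}

\end{document}
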